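# Contacts of arbitrary partial waves in quasi-one-dimensional and quasi-two-dimensional traps

Claude

*Autonomous unpublished manuscript*

**Abstract.** A tightly confined quantum gas is described by three-dimensional contacts at short distances and by one- or two-dimensional contacts at larger ones. For $s$ and $p$ waves the two sets differ by a geometric factor, and the same factor has been proposed for all partial waves. We derive the relation for every partial wave from an identity that is exact for any number of atoms, any bounded pair potential of finite range and any center-of-mass motion. The proposed factor fails from the $d$ wave on, because the coupling to the lowest transverse mode is a Hermite or Laguerre polynomial in the collision momentum. A purely geometric relation is restored by an alternating binomial sum over transverse modes, which removes all lower waves and all dependence on energy. We also include the center-of-mass motion in the $p$-wave momentum tails. Its free part cancels, whereas its transverse zero-point part halves the confinement term in the known relation between the subleading tails.

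## I. INTRODUCTION

Contacts connect the short-distance correlations of a dilute gas to its momentum distribution and its thermodynamics [1]. First defined for $s$ waves, they have been extended to $p$ waves [2], to arbitrary partial waves [3], and to a contact matrix that describes interference between waves [4].

In a quasi-one-dimensional (quasi-1D) or quasi-two-dimensional (quasi-2D) trap, the oscillator length $d$ is much larger than the interaction range $r_0$ and much smaller than the interparticle distance $k_F^{-1}$. The gas then has three-dimensional (3D) contacts at distances below $d$ and low-dimensional contacts above $d$. For $s$ waves their ratio is $\pi d^2$ or $\sqrt{\pi d^2}$ [5,6]. He and Zhou [7] found the same factors for $p$ waves. In a quasi-1D trap their results read

$$C_{3D}|Y_{10}(\hat z)|^2=\pi d^2C_{1D},\qquad C^1_{3D}|Y_{10}(\hat z)|^2=\pi d^2\Big(C^1_{1D}+\frac{4}{d^2}C_{1D}\Big), \tag{1}$$

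where $C$ and $C^1$ are the coefficients of $k^{-2}$ and $k^{-4}$ in the momentum distribution. In a quasi-2D trap, $4/d^2$ becomes $2/d^2$. They left two problems open. They argued qualitatively that every partial wave should share the same factor, and they obtained the second relation only for pairs with zero center-of-mass momentum.

Later work treated $p$ waves in excited transverse bands [8,9] and contacts of arbitrary partial waves in strictly reduced dimensions [10]. Higher partial waves in waveguides have been studied as a two-body scattering problem [11–13], and center-of-mass terms in the tails are known in each strict dimension [14–16]. To our knowledge, neither problem has been solved. Here we address both, with the following results.

(I) We prove an exact linear relation between the 3D and low-dimensional contact amplitudes of an $N$-body eigenstate. When only the wave $(l,m)$ interacts, it gives for the lowest transverse mode

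$$\pi d^2C_{1D}=|Y_{l0}(\hat z)|^2\Big\langle\Big[\frac{\mathrm{He}_l(qd)}{d^lq^\sigma}\Big]^2\Big\rangle C_{3D}, \tag{2}$$

$$\sqrt{\pi d^2}\,|Y_m|^2C_{2D}=|Y_{lm}(\hat{\boldsymbol\rho})|^2\Big\langle\Big[\frac{2^jj!}{d^{2j}}L_j^{|m|}\Big(\frac{q^2d^2}{2}\Big)\Big]^2\Big\rangle C_{3D}. \tag{3}$$

Here $l=|m|+\sigma+2j$ with $\sigma=0$ or $1$. Equation (2) has $m=0$ and Eq. (3) has $\sigma=0$. $\mathrm{He}_l$ is the monic Hermite polynomial, $L_j^{|m|}$ is a Laguerre polynomial, and $|Y_m|^2=1/2\pi$. The brackets average over the low-dimensional collision momentum $q$, each pair being weighted by its contribution to $C_{3D}$. The factor of Ref. [7] therefore holds only for $j=0$.

(II) For every $l$ there is nevertheless a relation whose coefficients do not depend on the state. In a quasi-1D trap with $m=0$ it is

$$C_{3D}|Y_{l0}(\hat z)|^2=\pi d^2\Big[\frac{d^{2j}\,l!}{4^jj!\,(2l-1)!!}\Big]^2\sum_{n,n'=0}^j(-1)^{n+n'}\binom jn\binom j{n'}C_{1D}^{nn'}, \tag{4}$$

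where $C_{1D}^{nn'}$ is the 1D contact matrix between transverse modes. It is exact if no wave above $l$ is present, whatever the lower waves and the collision energies. For a potential of range $r_0$ we prove an error bound of order $r_0^2/d^2$. Analogous relations hold for all $m$ and in quasi-2D traps.

(III) Let $\tilde C^1$ be the $k^{-4}$ coefficient that $p$-wave pairs with center-of-mass momentum $\mathbf K$ contribute to the momentum distribution. Then

$$\tilde C^1_{3D}|Y_{10}(\hat z)|^2=\pi d^2\Big[\tilde C^1_{1D}+\Big(\frac4{d^2}-\frac{\langle K_x^2+K_y^2\rangle}2\Big)C_{1D}\Big], \tag{5}$$

$$\tilde C^1_{3D}|Y_{1\pm1}(\hat{\boldsymbol\rho})|^2=\sqrt{\pi d^2}\Big[\tilde C^1_{2D}+\Big(\frac2{d^2}-\frac{\langle K_z^2\rangle}2\Big)C_{2D}\Big]|Y_{\pm1}|^2. \tag{6}$$

The confined components of $\mathbf K$ cannot vanish in a trap. With the center of mass in its transverse ground state, the coefficients in parentheses are $2/d^2$ and $1/d^2$, half of those in Ref. [7].

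Section II treats quasi-1D traps and also transfers the adiabatic relation from 3D to 1D for every $l$. Section III treats quasi-2D traps, and Sec. IV concludes. Longer derivations are in the appendices.

## II. CONTACTS AND UNIVERSAL RELATIONS IN QUASI-1D TRAPS

We set $\hbar$ and the atomic mass to one, so that $d^2=2/\omega$. Consider $N$ identical bosons or fermions with

$$H=\sum_i\Big(-\frac{\nabla_i^2}2+\frac{\omega^2\rho_i^2}2\Big)+\sum_{i<i'}U(\mathbf r_i-\mathbf r_{i'}). \tag{7}$$

The potential $U$ is bounded and vanishes for $r>r_0$. It need not be isotropic. Let $\Psi$ be an eigenstate of energy $E$, normalized in a long periodic box along $z$.

Single out atoms 1 and 2, with $\mathbf r=\mathbf r_1-\mathbf r_2=(\boldsymbol\rho,z)$. Since the trap is harmonic, $H=h+U(\mathbf r)+H_X+W$ with $h=-\nabla^2+\rho^2/d^4$. The term $H_X$ describes the center of mass of the pair and the other $N-2$ atoms, including their mutual interactions. The term $W$ couples atoms 1 and 2 to the others. If $H_X|\lambda\rangle=E_\lambda|\lambda\rangle$, the function $\phi_\lambda(\mathbf r)=\langle\lambda|\Psi\rangle$ obeys

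$$(h-\epsilon_\lambda)\phi_\lambda=S_\lambda-\langle\lambda|W\Psi\rangle,\qquad S_\lambda=-U\phi_\lambda,\qquad \epsilon_\lambda=E-E_\lambda. \tag{8}$$

This is the exact form of the decomposition by collision energy used in Refs. [3,7]. We call the response to $S_\lambda$ the *pair wave*. For $N=2$ it is the whole wavefunction, and for $N>2$ the rest is driven by collisions with a third atom.

All contacts are determined by $S_\lambda$, and we usually omit the index $\lambda$. Sums over $\lambda$ run over an arbitrary bounded window of collision energies. The exact identities hold term by term, so they extend to all energies whenever the sums converge.

We first define the 3D contacts. Let $\mathcal Y_{lm}(\mathbf k)=k^lY_{lm}(\hat{\mathbf k})$. Appendix A constructs regular solutions $u_{lm}$ of $(h-\epsilon)u=0$ with $\mathcal Y_{l'm'}(i\nabla)u_{lm}(0)=\delta_{ll'}\delta_{mm'}$. Without the trap they are the partial waves $4\pi(-i)^l\epsilon^{-l/2}j_l(\sqrt\epsilon\,r)Y_{lm}^*$. Inside the range of $U$ the trap changes them by a relative amount $O(r_0^4/d^4)$. We set

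$$A_{lm}=\int d^3r\,u_{lm}S,\qquad C_{3D}^{lm}=N(N-1)\sum_\lambda|A_{lm}|^2. \tag{9}$$

Appendix A proves that every entire solution $w$ of $(h-\epsilon)w=0$ satisfies

$$\int d^3r\,wS=\sum_{lm}A_{lm}\,\mathcal Y_{lm}(i\nabla)w(0), \tag{10}$$

with a convergent series. Thus $S$ acts on such solutions as the point source $\sum A_{lm}\mathcal Y_{lm}(-i\nabla)\delta(\mathbf r)$, a representation familiar from finite-volume and zero-range scattering theory [17,12].

One such term produces the singularity $i^l(2l-1)!!A_{lm}Y_{lm}/(4\pi r^{l+1})$ and the tail $n_{\mathbf k}\to C^{lm}_{3D}k^{2l-4}|Y_{lm}|^2$. Equation (9) is therefore the usual contact, normalized as in Ref. [7]. By the *single-wave model* we mean the zero-range model in which $S$ consists of one such term.

We next define the 1D contacts. The transverse modes $\Phi_{nm}(\boldsymbol\rho)$ have energies $E_n=(4n+2|m|+2)/d^2$. Put $q_n^2=\epsilon-E_n$, which is negative for a closed mode, and write $q$ for the momentum in the lowest mode. Define

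$$f^\sigma_{nm}=\int d^3r\,\Phi_{nm}^*\,t_\sigma\,S,\qquad t_0=\cos q_nz,\quad t_1=-i\,\frac{\sin q_nz}{q_n}. \tag{11}$$

The Green function $-\sin(q_n|z|)/2q_n$ shows that, for $|z|>r_0$ and up to a free wave, the pair wave in this mode is

$$-f^0_{nm}\frac{\sin q_n|z|}{2q_n}+\frac i2f^1_{nm}\,\mathrm{sgn}(z)\cos q_nz. \tag{12}$$

So $f^0$ is the kink of an even wave and $f^1$ is the jump of an odd wave. For fixed $m$ and $\sigma$ the 1D contact matrix is

$$C_{1D}^{nn'}=N(N-1)\sum_\lambda f^\sigma_{nm}f^{\sigma*}_{n'm}. \tag{13}$$

Its element with $n=n'=m=0$ is the ordinary contact $C_{1D}$. It multiplies $k_z^{-4}$ for even waves and $k_z^{-2}$ for odd waves.

To relate the two sets, write $l=|m|+\sigma+2j$ and

$$\mathcal Y_{lm}=(k_x\pm ik_y)^{|m|}k_z^\sigma\,Q_{lm}(k_z^2,k_\rho^2),\qquad c_{lm}=Q_{lm}(1,-1), \tag{14}$$

where $\pm$ is the sign of $m$ and $Q_{lm}$ is homogeneous of degree $j$. The leading coefficient of the associated Legendre function gives

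$$|c_{lm}|=(2l-1)!!\sqrt{\frac{2l+1}{4\pi(l-m)!\,(l+m)!}}\neq0 .$$

We now insert $w=\Phi_{nm}^*t_\sigma$ in Eq. (10). The result (see Appendix B) is

$$\frac{f^\sigma_{nm}}{\mu_n}=\sum_{j\ge0}p_j(E_n,\epsilon)A_{lm},\qquad \mu_n=\Big(\frac{2i}d\Big)^{|m|}\sqrt{\frac{(n+|m|)!}{\pi d^2\,n!}}. \tag{15}$$

The polynomial $p_j(E_n,\epsilon)$ is obtained from $Q_{lm}(\epsilon-E_n,k_\rho^2)$ by replacing each power $k_\rho^{2s}$ with $M_s$, where

$$M_0=1,\qquad M_{s+1}=E_nM_s+\frac{4s(s+b)}{d^4}M_{s-1},\qquad b=|m|. \tag{16}$$

Equation (15) is exact. It does not require a dilute gas, a small $r_0/d$, an empty excited band or a center of mass at rest. For $l=|m|=1$ it contains the even-wave couplings of Refs. [8,9].

For the lowest mode, Appendix B sums the polynomials in closed form:

$$f^\sigma_{00}=\frac1{\sqrt{\pi d^2}}\sum_{l=\sigma,\sigma+2,\dots}Y_{l0}(\hat z)\,\frac{\mathrm{He}_l(qd)}{d^lq^\sigma}\,A_{l0}. \tag{17}$$

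Keeping one wave, squaring and summing over $\lambda$ gives Eq. (2). If $|q|d\ll1$ for all pairs, it reduces to

$$C_{3D}|Y_{l0}(\hat z)|^2=\frac{\pi d^{2+4j}}{[(2j+2\sigma-1)!!]^2}\,C_{1D}\,\big[1+O(q^2d^2)\big]. \tag{18}$$

The factor is $\pi d^2$ for $s$ and $p$ waves, $\pi d^6$ for $d$ waves and $\pi d^6/9$ for $f$ waves. The reason is that a 1D collision has only two channels. A higher wave reaches them by taking $2j$ powers of momentum from the transverse zero-point motion.

For $l\ge2$ no constant factor is exact. For instance, $\mathrm{He}_2(qd)=q^2d^2-1$, so the $d$-wave ratio $C_{1D}/C_{3D}$ tends to zero as $q\to1/d$, below the excited threshold at $q=2/d$.

The local frame transformation [11,13] expresses the two-body coupling through a Legendre polynomial, which amounts to setting $M_s=E_n^s$. It agrees with Eq. (17) for $l\le3$. For $l=4$ and $q=0$ it gives $3/(2d^4)$, whereas the exact value is $3/d^4$.

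We now invert Eq. (15). By Eq. (16), $M_s$ is a monic polynomial of degree $s$ in $E_n$. Hence $p_j$ has degree $j$ in $E_n$, with leading coefficient $Q_{lm}(-1,1)=(-1)^jc_{lm}$, which does not depend on $\epsilon$. The levels $E_n$ have constant spacing $4/d^2$. The $j$th finite difference in $n$ therefore annihilates every lower wave:

$$\sum_{n=0}^j(-1)^n\binom jn\frac{f^\sigma_{nm}}{\mu_n}=j!\Big(\frac4{d^2}\Big)^jc_{lm}A_{lm}+(\text{waves above }l). \tag{19}$$

If the higher waves are absent, it follows that

$$C^{lm}_{3D}=\Big[\frac{d^{2j}}{4^jj!\,|c_{lm}|}\Big]^2\sum_{n,n'=0}^j(-1)^{n+n'}\binom jn\binom j{n'}\frac{C_{1D}^{nn'}}{\mu_n\mu_{n'}^*}. \tag{20}$$

For $m=0$ we have $c_{l0}=Y_{l0}(\hat z)(2l-1)!!/l!$, which gives Eq. (4). The case $j=0$ contains the leading relations of Refs. [5–7]. The first new case is

$$C^{20}_{3D}|Y_{20}(\hat z)|^2=\frac{\pi d^6}{36}\big(C_{1D}^{00}-2\,\mathrm{Re}\,C_{1D}^{01}+C_{1D}^{11}\big), \tag{21}$$

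which holds with an $s$-wave interaction of any strength.

A real potential excites all waves, but their effect on Eq. (20) can be bounded. Let $\bar C$ be the right side of that equation, and suppose that $r_0\le d$ and $|\epsilon_\lambda|d^2\le x$ in the window. Appendix B proves

$$\Big|\sqrt{C_{3D}^{lm}}-\sqrt{\bar C}\Big|\le\gamma\,\frac{r_0^2}{d^2}\;r_0^{\,l+3/2}\Big[N(N-1)\sum_\lambda\int d^3r\,|S_\lambda|^2\Big]^{1/2}, \tag{22}$$

where $\gamma$ depends only on $l$ and $x$. The expression following $r_0^2/d^2$ is, up to a constant, the Cauchy–Schwarz bound on $\sqrt{C_{3D}^{lm}}$ itself. It is the natural size of that quantity when the wave $l$ dominates the source.

When the waves above $l$ are absent, the same $j+1$ modes also fix all the lower amplitudes. The matrix $p_{j'}(E_n,\epsilon)$, with $0\le n,j'\le j$, is a Vandermonde matrix times a triangular matrix with constant nonzero diagonal. Its inverse is thus a polynomial in $\epsilon$. At each collision energy, the 3D contact matrix and the 1D contact matrix of these modes determine each other.

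We turn to the pair-wave contribution to the momentum distribution in the single-wave model. For $l\ge2$ the integral of $n_{\mathbf k}$ over transverse momenta diverges in the zero-range limit, so it cannot define $C_{1D}$ as it does in Ref. [7]. The distribution of atoms in the lowest band, which band mapping measures, stays finite. If the center of mass is in its transverse ground state and $m=0$, it is (see Appendix C)

$$n_{\rm band}(k_z)=N(N-1)\sum_\lambda\sum_{n\ge0}4^{-n}\big|\psi_n(k_z-K_z/2)\big|^2\;\longrightarrow\;C_{1D}\,k_z^{2\sigma-4}, \tag{23}$$

where $\psi_n$ is the Fourier transform of the pair wave in mode $n$. The limit applies for $|q|,|K_z|\ll k_z\ll1/d$.

For $p$ waves we can keep the subleading terms. Let $n_{1D}$ be the distribution integrated over transverse momenta. Appendix C gives

$$\begin{aligned}
n_{1D}(k)&\to C_{1D}\Big[\frac1{k^2}+\frac{\langle K_z\rangle}{k^3}+\frac{\langle2q^2+\frac34K_z^2\rangle}{k^4}\Big],\\
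n_{k\hat z}&\to C_{3D}|Y_{10}(\hat z)|^2\Big[\frac1{k^2}+\frac{\langle K_z\rangle}{k^3}+\frac{\langle2\epsilon+\frac34K_z^2-\frac12(K_x^2+K_y^2)\rangle}{k^4}\Big].
\end{aligned} \tag{24}$$

The first line holds below $1/d$ and the second above it. The axial motion enters both in the same way. Since $\epsilon=q^2+2/d^2$, comparing the $k^{-4}$ terms proves Eq. (5). In the transverse ground state $\langle K_x^2\rangle=\langle K_y^2\rangle=2/d^2$, so

$$\tilde C^1_{3D}|Y_{10}(\hat z)|^2=\pi d^2\Big(\tilde C^1_{1D}+\frac2{d^2}C_{1D}\Big). \tag{25}$$

The second relation in Eq. (1) remains true, for any center-of-mass motion, for the *adiabatic* contacts $2\langle\epsilon\rangle C_{3D}$ and $2\langle q^2\rangle C_{1D}$. It cannot describe the single-atom momentum tails, even for two atoms, because $\langle K_x^2+K_y^2\rangle>0$ in every state.

Finally, we transfer the adiabatic relation in the single-wave model with $m=0$. Write Eq. (17) as $f=vA$. The interaction imposes the boundary condition $B=D_{3D}A$, where $B$ is the coefficient of the regular wave $u_{l0}^*$ and $D_{3D}=\epsilon^{l+1/2}\cot\eta_{3D}/(4\pi)^2$. We take from Refs. [2–4] the 3D adiabatic relation, which in this notation reads

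$$\delta E=\tfrac12N(N-1)\sum_\lambda|A|^2\,\delta D_{3D}(\epsilon_\lambda).$$

Assume that the collision energies lie below the excited threshold and that $v\neq0$. As in $K$-matrix treatments [11,13], solve the two-body problem with a free wave $\chi\,\Phi_{00}t_\sigma^*$ in the lowest mode. This wave contributes $v^*\chi$ to $B$. The pair wave contributes $\Lambda A$, where $\Lambda$ does not depend on the interaction. Hence

$$D_{1D}\equiv\frac\chi f=\frac{D_{3D}-\Lambda}{|v|^2},\qquad \delta E=\tfrac12N(N-1)\sum_\lambda|f|^2\,\delta D_{1D}. \tag{26}$$

By Eq. (12), $D_{1D}$ equals $\cot\eta_{1D}/2q$ for even waves and $q\cot\eta_{1D}/2$ for odd waves. Equation (26) is thus the 1D adiabatic relation, to all orders of the effective-range expansion and for every $l$. For $l=1$ it gives $\delta(q\cot\eta_{1D})=(d^2/6)\,\delta(\epsilon^{3/2}\cot\eta_{3D})$, in agreement with Ref. [7].

## III. CONTACTS AND UNIVERSAL RELATIONS IN QUASI-2D TRAPS

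For confinement along $z$ we have $h=-\nabla^2+z^2/d^4$, and Eqs. (8)–(10) are unchanged. The modes $\Phi_{2n+\sigma}(z)$ have energies $E_n=(4n+2\sigma+1)/d^2$. With $Y_m=e^{im\varphi}/\sqrt{2\pi}$, define

$$f^\sigma_{nm}=\int d^3r\,\Phi_{2n+\sigma}\,t_m\,S,\qquad t_m=2\pi(-i)^{|m|}q_n^{-|m|}J_{|m|}(q_n\rho)\,Y_m^*. \tag{27}$$

Up to an entire function, the $m$ component of the pair wave in this mode has the Fourier transform $f^\sigma_{nm}k^{|m|}Y_m/(k^2-q_n^2)$. We define $C_{2D}^{nn'}$ as in Eq. (13). The ordinary contact $C_{2D}$ is the element with $n=n'=\sigma=0$, and it multiplies $k^{2|m|-4}|Y_m|^2$.

Inserting $w=\Phi_{2n+\sigma}t_m$ in Eq. (10) again gives $f^\sigma_{nm}/\mu_n=\sum_jp_jA_{lm}$, now with

$$\mu_n=(-1)^n\,\frac{\sqrt{2\pi}}{(\pi d^2)^{1/4}}\sqrt{\frac{(2n-1)!!}{(2n)!!}}\;\Big(\frac{i\sqrt{4n+2}}d\Big)^{\sigma}. \tag{28}$$

The polynomial $p_j$ is obtained from $Q_{lm}(k_z^2,\epsilon-E_n)$ by replacing $k_z^{2s}$ with $M_s$, where $b=\sigma-\frac12$ in Eq. (16). For the lowest mode (see Appendix B),

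$$f^0_{0m}Y_m=\frac1{(\pi d^2)^{1/4}}\sum_{j\ge0}Y_{lm}(\hat{\boldsymbol\rho})\Big(-\frac2{d^2}\Big)^jj!\,L_j^{|m|}\Big(\frac{q^2d^2}2\Big)A_{lm}, \tag{29}$$

which proves Eq. (3). The factor $\sqrt{\pi d^2}$ is exact for all waves with $l=|m|$ and for no others. For the $d$ wave with $m=0$, it is multiplied by $d^4/4$ at low energy.

The leading coefficient of $p_j$ is now $c_{lm}$, and the level spacing is again $4/d^2$. Equation (19) therefore holds with an extra sign $(-1)^j$. Equations (20) and (22) hold as written, with $C_{2D}^{nn'}$ and with $\mu_n$ from Eq. (28). They include the waves with odd $l-m$, which do not couple to the lowest mode at all.

For $p$ waves, Appendix C gives Eq. (6) along each direction in the plane. In the transverse ground state $\langle K_z^2\rangle=2/d^2$, and the confinement term is $C_{2D}/d^2$. The argument leading to Eq. (26) also carries over, with $D_{2D}=q^{2|m|}\cot\eta_{2D}/8\pi$.

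## IV. CONCLUSION

We have connected 3D and low-dimensional contacts for all partial waves. The common geometric factor proposed in Ref. [7] holds for $l\le1$ in quasi-1D traps and for $l=|m|$ in quasi-2D traps. Other waves couple to the lowest mode through Eqs. (2) and (3), or not at all. Their state-independent relation is Eq. (20), which involves $j+1$ transverse modes. We have also removed the assumption of zero pair momentum from the relation between the subleading $p$-wave tails, and found that zero-point motion changes that relation.

The amplitude identities and the bound (22) hold for any $N$ and any bounded potential of finite range. The results on momentum distributions have a narrower scope, since they concern the pair wave in the single-wave model. They are complete for two atoms. For more atoms, three-body correlations can add terms to the tails, and we have not estimated these.

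## APPENDIX A: DERIVATION OF EQUATION (10)

We generate solutions from harmonic functions, in the spirit of Vekua's method [18]. Write $h=-\nabla^2+V$. For a power series $u=\sum_su^{(s)}$ with homogeneous parts $u^{(s)}$, set

$$\|u\|=\sum_sr_0^s\,\|u^{(s)}\|_{L^2(S^2)}.$$

Entire functions have finite norm. The $L^2$ norm of $u$ on the ball $r\le r_0$ is at most $r_0^{3/2}\|u\|$.

Every polynomial is a unique sum of terms $r^{2a}\mathcal H_l$, with $\mathcal H_l$ harmonic and homogeneous of degree $l$. Define a right inverse of the Laplacian by

$$\mathcal I\,(r^{2a}\mathcal H_l)=\frac{r^{2a+2}\mathcal H_l}{(2a+2)(2a+2l+3)}. \tag{A1}$$

For degree $s=2a+l$ the denominator is $(s+2)(s+3)-l(l+1)\ge4s+6$, and different $l$ are orthogonal on the sphere.

Let $\mathcal T=\mathcal I\,(V-\epsilon)$ and $\beta=r_0^2(|\epsilon|+r_0^2/d^4)$. On a series that starts at degree $s$, the operator $\mathcal T$ has norm at most $\beta/(4s+6)$, and it raises the starting degree by at least two. Therefore

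$$\|\mathcal T^a\|\le\frac{(\beta/6)^a}{a!},\qquad\|(1-\mathcal T)^{-1}\|\le e^{\beta/6}, \tag{A2}$$

for all $\epsilon$, $r_0$ and $d$. We define

$$u_{lm}=(1-\mathcal T)^{-1}\,\frac{4\pi(-i)^l}{(2l+1)!!}\,\mathcal Y_{lm}^*(\mathbf r). \tag{A3}$$

Applying $\nabla^2$ shows that $(h-\epsilon)u_{lm}=0$. The normalization stated in Sec. II follows from two facts. The functional $u\mapsto\mathcal Y_{lm}(\nabla)u(0)$ vanishes on multiples of $r^2$, and $\mathcal Y_{lm}(\nabla)\mathcal Y_{lm'}^*=\delta_{mm'}(2l+1)!!/4\pi$. Removing $V$ changes $(1-\mathcal T)^{-1}$ by at most $e^{\beta/3}r_0^4/6d^4$ in norm, by the resolvent identity.

Now let $w$ be an entire solution. Then $\mathcal H=(1-\mathcal T)w$ is harmonic, and $w-\mathcal H$ is a multiple of $r^2$. Thus $\mathcal H^{(s)}$ is the orthogonal projection of $w^{(s)}$ onto harmonics of degree $s$, and $\mathcal Y_{lm}(i\nabla)\mathcal H(0)=\mathcal Y_{lm}(i\nabla)w(0)$. Expanding $\mathcal H$ and applying $(1-\mathcal T)^{-1}$ gives, for any $l_0$,

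$$\Big\|w-\sum_{l\le l_0,\,m}\big[\mathcal Y_{lm}(i\nabla)w(0)\big]u_{lm}\Big\|\le e^{\beta/6}\sum_{s>l_0}r_0^s\|w^{(s)}\|_{L^2(S^2)}. \tag{A4}$$

The right side tends to zero as $l_0\to\infty$. Since $S$ is square integrable and supported in the ball, integration against $S$ proves Eq. (10).

## APPENDIX B: DERIVATION OF EQUATIONS (15), (17), (22) AND (29)

We use $\perp$ and $\parallel$ for the confined and free directions. Rotation about $z$ and reflection of $z$ show that only waves with the given $m$ and $\sigma$ contribute to Eq. (10). The operator $-\nabla_\parallel^2$ multiplies $w$ by $\epsilon-E_n$. Define

$$\mu_n=(i\partial_x\pm i\cdot i\partial_y)^{|m|}(i\partial_z)^\sigma w(0).$$

Evaluating it on the normalized oscillator states gives the values in Eqs. (15) and (28).

It remains to find the effect of $(-\nabla_\perp^2)^s$. The confined factor of $w$ is $g\sum_sa_sr_\perp^{2s}$, with $g=(x\mp iy)^{|m|}$ in quasi-1D and $g=z^\sigma$ in quasi-2D. In both cases

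$$\nabla_\perp^2(g\,r_\perp^{2s})=4s(s+b)\,g\,r_\perp^{2s-2}.$$

Inserting $(-\nabla_\perp^2)^s$ therefore multiplies $\mu_n$ by $M_s=(-4)^ss!\,(b+1)_s\,a_s/a_0$, where $(b+1)_s$ is a rising factorial. The oscillator equation reads

$$-4(s+1)(s+1+b)\,a_{s+1}+a_{s-1}/d^4=E_na_s, \tag{B1}$$

which is Eq. (16). This proves Eq. (15) and its quasi-2D counterpart.

The lowest mode is Gaussian, so the confined derivatives average $\mathcal Y_{lm}(\mathbf k)$ over $\mathbf k_\perp$ with variance $1/d^2$ per direction. Since $\mathcal Y_{lm}$ is harmonic, this average is

$$e^{\nabla^2_{k_\perp}/2d^2}\,\mathcal Y_{lm}\Big|_{\mathbf k_\perp=0}=e^{-\nabla^2_{k_\parallel}/2d^2}\,\mathcal Y_{lm}(\mathbf k_\parallel,0). \tag{B2}$$

In quasi-1D, $\mathcal Y_{l0}(k\hat z)=Y_{l0}(\hat z)k^l$ and $e^{-\partial_k^2/2d^2}k^l=d^{-l}\mathrm{He}_l(kd)$. This gives Eq. (17).

In quasi-2D, $\mathcal Y_{lm}(\mathbf k_\parallel,0)$ is $k^{2j}$ times a harmonic polynomial of degree $|m|$. The exponential replaces $k^{2j}$ with

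$$\sum_{s=0}^j\Big(-\frac2{d^2}\Big)^s\binom js\frac{(j+|m|)!}{(j+|m|-s)!}\,k^{2j-2s}=\Big(-\frac2{d^2}\Big)^jj!\,L_j^{|m|}\Big(\frac{k^2d^2}2\Big). \tag{B3}$$

This gives Eq. (29).

To prove Eq. (22), let $w_n$ be the solution that defines $f^\sigma_{nm}$, and set

$$\bar u=\pm\frac{d^{2j}}{4^jj!\,c_{lm}}\sum_{n=0}^j(-1)^n\binom jn\frac{w_n}{\mu_n}. \tag{B4}$$

The sign is $+$ in quasi-1D and $(-1)^j$ in quasi-2D. By construction, $\bar C=N(N-1)\sum_\lambda|\int\bar uS|^2$.

By the finite-difference identity and parity, the expansion of $\bar u$ through the wave $l+1$ is exactly $u_{lm}$. By scaling, $\bar u=d^lF(\mathbf r/d,\epsilon d^2)$, where $F$ is entire in both arguments. Cauchy's estimates and Eq. (A4) with $l_0=l+1$ then give

$$\|\bar u-u_{lm}\|\le\gamma\,d^l(r_0/d)^{l+2}$$

for $r_0\le d$ and $|\epsilon|d^2\le x$. The Cauchy–Schwarz inequality in $\mathbf r$ and the triangle inequality in $\lambda$ yield Eq. (22).

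## APPENDIX C: DERIVATION OF EQUATIONS (5), (6) AND (23)

Let $|A\rangle=\sum_\lambda A_\lambda|\lambda\rangle$, regard $\epsilon$ as the operator $E-H_X$, and write $\langle O\rangle=\langle A|O|A\rangle/\langle A|A\rangle$. The bounded energy window bounds $\mathbf K_\parallel$ and admits only finitely many transverse center-of-mass levels. All moments of $\mathbf K$ are therefore finite.

At relative momentum $\mathbf p$ the pair wave is

$$\tilde\phi(\mathbf p)=(p_\parallel^2+h_\perp-\epsilon)^{-1}\mathcal Y_{lm}(\mathbf p)\,|A\rangle,\qquad h_\perp=p_\perp^2-\nabla^2_{p_\perp}/d^4. \tag{C1}$$

An atom of momentum $\mathbf k$ has $\mathbf p=\mathbf k-\mathbf K/2$. We obtain $n_{\mathbf k}$ by making this substitution, taking the squared norm over $\mathbf K$ and the other atoms, and multiplying by $N(N-1)$.

For the $p$ waves in Eqs. (5) and (6), $\mathcal Y_{1m}$ depends only on $\mathbf p_\parallel$, and $h_\perp1=p_\perp^2$. Iterating the resolvent identity gives

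$$\tilde\phi=\mathcal Y_{1m}(\mathbf p_\parallel)\Big[\frac1{p_\parallel^2}+\frac{\epsilon-p_\perp^2}{p_\parallel^4}+R\Big]|A\rangle,\qquad R=\frac{(p_\parallel^2+h_\perp-\epsilon)^{-1}(\epsilon-h_\perp)^2\,1}{p_\parallel^4}. \tag{C2}$$

By the Feynman–Kac formula, $e^{-th_\perp}$ is dominated by the heat semigroup $e^{t\nabla^2/d^4}$. Writing the resolvent as an integral over $t$ then bounds $R$, at large $p_\parallel$, by $p_\parallel^{-6}$ times a polynomial in $\mathbf p_\perp$.

For $\mathbf k$ along a free direction, $\mathbf p_\perp=-\mathbf K_\perp/2$. With $p=|\mathbf k-\mathbf K_\parallel/2|$ we find

$$n_{\mathbf k}=C_{3D}|Y_{1m}|^2\Big\langle\frac1{p^2}+\frac{2\epsilon-K_\perp^2/2}{p^4}\Big\rangle+O(k^{-6}). \tag{C3}$$

By Parseval's theorem, the distribution integrated over $\mathbf k_\perp$ is a sum over relative modes. In units of $C_{1D}$ or $C_{2D}|Y_{\pm1}|^2$, the lowest mode contributes

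$$\Big\langle\frac{p^2}{(p^2-q^2)^2}\Big\rangle=\Big\langle\frac1{p^2}+\frac{2q^2}{p^4}\Big\rangle+O(k^{-6}). \tag{C4}$$

For $|q|d\ll1$ the excited modes add at most $\langle\sum_{n\ge1}p^2/(p^2-q_n^2)^2\rangle=O(k^2d^4)$. This vanishes as $d\to0$ at fixed $k$, which is the limit that defines the low-dimensional coefficients.

Since $\epsilon=q^2+E_0$, the averages in Eqs. (C3) and (C4) differ by $\langle2E_0-K_\perp^2/2\rangle/k^4+O(k^{-5})$. With $E_0=2/d^2$ or $1/d^2$, this proves Eqs. (5) and (6). Expanding $p$ in quasi-1D gives Eq. (24).

For Eq. (23), note that the relative creation operators are $(a_1^\dagger-a_2^\dagger)/\sqrt2$. With the center of mass in its ground state, a relative mode with $2n$ quanta leaves atom 1 in the lowest band with probability $2^{-2n}$. It leaves atom 2 in states that are orthogonal for different $n$. This gives the sum in Eq. (23).

By Appendix B, $\psi_n(p)$ is $A\,p^\sigma/(p^2-q_n^2)$ times a polynomial in $p^2$ and $n$, so the sum converges. For $|q|\ll p\ll1/d$, the terms with $n\ge1$ are smaller than the first by $O(p^4d^4)$. The first has $\psi_0=f\,p^\sigma[1+O(p^2d^2)]/(p^2-q^2)$, which gives the stated limit.

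## References

[1] S. Tan, Ann. Phys. **323**, 2952, 2971, 2987 (2008).

[2] S. M. Yoshida and M. Ueda, Phys. Rev. Lett. **115**, 135303 (2015); Z. Yu, J. H. Thywissen and S. Zhang, *ibid.* **115**, 135304 (2015).

[3] M. He, S. Zhang, H. M. Chan and Q. Zhou, Phys. Rev. Lett. **116**, 045301 (2016).

[4] S.-L. Zhang, M. He and Q. Zhou, arXiv:1606.05176.

[5] M. Valiente, N. T. Zinner and K. Mølmer, arXiv:1205.6388.

[6] M. He and Q. Zhou, Phys. Rev. A **100**, 012701 (2019).

[7] M. He and Q. Zhou, arXiv:2106.13158.

[8] K. G. Jackson *et al.*, arXiv:2206.10415.

[9] J. Maki, C. J. Dale, J. H. Thywissen and S. Zhang, arXiv:2407.21106.

[10] M. He, C. Lv and Q. Zhou, arXiv:2204.13300.

[11] B. E. Granger and D. Blume, Phys. Rev. Lett. **92**, 133202 (2004).

[12] L. Pricoupenko, arXiv:0706.0834 and arXiv:1007.4939; P. Giannakeas, V. S. Melezhik and P. Schmelcher, arXiv:1202.2298.

[13] P. Giannakeas, F. K. Diakonos and P. Schmelcher, arXiv:1207.0989; B. Heß, P. Giannakeas and P. Schmelcher, arXiv:1402.6685 and arXiv:1503.05539.

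[14] S.-G. Peng, X.-J. Liu and H. Hu, arXiv:1607.03989.

[15] X. Cui and H. Dong, arXiv:1608.00183.

[16] Y.-C. Zhang and S. Zhang, arXiv:1611.09499.

[17] M. Lüscher, Nucl. Phys. B **354**, 531 (1991).

[18] I. N. Vekua, *New Methods for Solving Elliptic Equations* (North-Holland, Amsterdam, 1967).
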